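\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CR}{\mathcal R}
\newcommand{\CD}{\mathcal D}
\newcommand{\GV}{\mathfrak V}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ntr}{\overline{\tr}\,}

\begin{document}

\title[One formula for all symbols]{Quasi-classical asymptotics for functions of Wiener--Hopf operators: one formula for all symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
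Traces of functions of truncated Wiener--Hopf operators in $L^2(\R^d)$ have been described by separate asymptotic formulas for smooth symbols, for discontinuous symbols, and for certain two-parameter families connecting the two. We prove a single formula which is uniform in the symbol. Its main term is Widom's surface coefficient, cut off at the quasi-classical scale. For smooth test functions the symbol may be any bounded square-integrable function, the truncating set need only have finite perimeter, and we find a necessary and sufficient condition for the formula to be asymptotic. For piece-wise $C^{1,\varkappa}$ regions and symbols from a critical Besov-type class the remainder has the order of the surface area, which is sharp. Here the test function may have H\"older singularities of any positive order. We apply the result to the entanglement entropy of free fermions, uniformly in the temperature and the chemical potential, including degenerate Fermi surfaces.
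\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $a$ be a bounded real function on $\R^d$, $d\ge2$, and let $\chi_\Lambda$ be the indicator of a set $\Lambda\subset\R^d$. We consider the operators
\[
W_\alpha(a;\Lambda)=\chi_\Lambda\op_\alpha(a)\chi_\Lambda,\qquad \op_\alpha(a)=a(-i\alpha^{-1}\nabla),
\]
and study, for large $\alpha$, the trace of
\[
D_\alpha(a,\Lambda;f)=\chi_\Lambda f(W_\alpha(a;\Lambda))\chi_\Lambda-W_\alpha(f\circ a;\Lambda).
\]
All the results below involve the integrals
\[
U(s_1,s_2;f)=\int_0^1\frac{f((1-t)s_1+ts_2)-(1-t)f(s_1)-tf(s_2)}{t(1-t)}\,dt
\]
and, for $0<\tau\le\infty$,
\begin{equation}\label{B:eq}
\CB^{(\tau)}(a;\p\Lambda,f)=\frac1{2(2\pi)^{d+1}}\int\limits_{\p\Lambda}\int\limits_{|t|>1/\tau}\int\limits_{\R^d}
\frac{U(a(\xi),a(\xi+tn_x);f)}{t^2}\,d\xi\,dt\,dS_x,
\end{equation}
where $n_x$ is the exterior unit normal.

For a fixed smooth symbol, $\alpha^{1-d}\tr D_\alpha$ tends to $\CB^{(\infty)}$. This is due to H.~Widom \cite{W80,W85}, and it was extended to non-smooth $f$ and piece-wise $C^1$ regions by A.~V.~Sobolev \cite{S19}. For $a=\chi_\Omega$ one has instead
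\begin{equation}\label{jump:eq}
\tr D_\alpha(\chi_\Omega,\Lambda;f)=U(f)\GV_1\,\alpha^{d-1}\log\alpha+o(\alpha^{d-1}\log\alpha),
\end{equation}
where
\[
U(f)=U(1,0;f),\qquad \GV_1=\frac1{(2\pi)^{d+1}}\int_{\p\Lambda}\int_{\p\Omega}|n_x\cdot n_\xi|\,dS_\xi\, dS_x.
\]
Formula \eqref{jump:eq} was conjectured by Widom and proved by Sobolev \cite{S13,S15}. S.~Fournais, M.~Dam Larsen, R.~Seiringer and J.~P.~Solovej \cite{FDSS} recently extended it to sets of finite perimeter.

The passage from one regime to the other is the subject of Sobolev's paper \cite{S17}, which is the work closest to ours; for $d=1$ see \cite{LSS}. There the symbol $a_T$ is a smoothing of $\chi_\Omega$ in a layer of width $T$ around $\p\Omega$. The main result, \cite[Theorem 2.7]{S17}, states that for piece-wise $C^1$ regions $\Lambda$ and piece-wise $C^3$ regions $\Omega$ formula \eqref{jump:eq} holds for $a_T$, with $\log\alpha$ replaced by $\log\min\{\alpha,1/T\}$. The proof uses this particular structure of $a_T$ to reduce the problem to \eqref{jump:eq}.

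We show that no structure is needed. The operator does not resolve the symbol at distances below $1/\alpha$, and the formula
\begin{equation}\label{main:eq}
\tr D_\alpha(a,\Lambda;f)=\alpha^{d-1}\bigl(\CB^{(\alpha)}(a;\p\Lambda,f)+\CR_\alpha(a,\Lambda;f)\bigr)
\end{equation}
holds with a remainder $\CR_\alpha$ which we estimate uniformly in $a$. In particular, $a$ may depend on $\alpha$ and on any other parameters in an arbitrary way. For smooth $f$, Theorem \ref{all:thm} covers all bounded $a\in L^2$ and all $\Lambda$ of finite perimeter, and says exactly when $\CR_\alpha$ is of lower order. Theorem \ref{main:thm} allows singular $f$, and gives $\CR_\alpha=O(1)$ on a scale of critical symbol classes. The main theorem of \cite{S17} follows, for Lipschitz regions, and with the remainder $O(\alpha^{d-1})$ for piece-wise $C^{1,\varkappa}$ ones; see Theorem \ref{two:thm}. For Toeplitz matrices, symbols which lie outside $H^{1/2}$ or depend on the large parameter were studied in \cite{DE,DJ,BD}. The slow variation condition which we meet below has a counterpart in \cite{DE}.

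Some questions remain outside the paper. We do not identify the bounded term in $\CR_\alpha$, and we do not treat discontinuous $f$. For fixed smooth data we get $\CR_\alpha=o(1)$, rather than the classical $O(\alpha^{-1})$.

The proof does not use \eqref{jump:eq}. We remove the coupling between $\alpha\Lambda$ and its complement one dyadic scale at a time, and compare each step with the same step for the tangent half-spaces. Dyadic decompositions of this kind come from the theory of Hankel operators \cite{Pel}; for their use in Schatten-class bounds in our context see \cite{MRS,AHIM}. The main difficulty is that a resolvent at distance $y$ from the real axis links about $1/y$ consecutive scales. Estimating them one by one is too costly for functions such as the R\'enyi entropies. Instead we discard $O(\log^2(1/y))$ scales, arranged in geometrically spaced gaps, across which the interaction is small.

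The results are stated in Section \ref{main:sect} and applied to free fermions in Section \ref{fermi:sect}. Sections \ref{dyadic:sect} and \ref{scale:sect} contain the operator estimates, and Section \ref{coeff:sect} deals with the coefficient \eqref{B:eq}. Theorems \ref{main:thm} and \ref{all:thm} are proved in Sections \ref{proof1:sect} and \ref{proof2:sect}. In Section \ref{compar:sect} we return to the symbols $a_T$.

We write $X\lesssim Y$ if $X\le CY$ with a constant independent of the symbol and of all variable parameters, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The letters $C,N$ stand for large constants and $c$ for small positive ones, which may change from line to line. We put $\op=\op_1$ and $\langle t\rangle=\sqrt{1+t^2}$. The kernel of $\op(a)$ is $\check a(x-x')$.

\section{Preliminaries. Main results}\label{main:sect}

\subsection{Schatten--von Neumann classes}
By $\|X\|_q$ we denote the Schatten--von Neumann (quasi-)norm. We use H\"older's inequality, the subadditivity of $\|\cdot\|_q^q$ for $q\le1$, and the bound $\|X\|_p^p\le\|X\|^{p-q}\|X\|_q^q$, $q\le p$. The lattice quasi-norm of a function $u$ is given by
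\[
[u]_q^q=\sum_{n\in\mathbb Z^d}\|u\|^q_{L^2(n+[0,1)^d)} .
\]
The Birman--Solomyak estimate \cite[Theorem 11.1]{BS} states that $\|w\op(u)\|_q\lesssim[w]_q[u]_q$ for $0<q\le2$. After rescaling, if a set $E$ is covered by $n$ cubes of side $2^k$, then
\begin{equation}\label{BS:eq}
\|\chi_E\op(u)\|_q^q\lesssim n\,[u(2^{-k}\cdot)]_q^q .
\end{equation}

\subsection{The regions}
A \emph{Lipschitz region} is an open set $\Lambda$ with compact boundary which is locally the epigraph $\{x_d>\Phi(\hat x)\}$ of a Lipschitz function. Thus $\Lambda$ or its complement is bounded. Fix finitely many such charts covering $\p\Lambda$, with compactly supported functions $\Phi_i$, and put
\[
\varepsilon(s)=\varepsilon_\Lambda(s)=s+\sum_i\sup_{|v|\le s}\|\nabla\Phi_i(\cdot+v)-\nabla\Phi_i\|_{L^1}.
\]
This function is increasing and subadditive, and $\varepsilon(s)\to0$ as $s\to0$. We call $\Lambda$ \emph{regular} if $\varepsilon(s)\lesssim s^\varkappa$, $s\le1$, for some $\varkappa\in(0,1]$. Convex bodies are regular, and so are Lipschitz regions made up of finitely many $C^{1,\varkappa}$ pieces with Lipschitz edges.

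\subsection{The test functions}
Let $\Delta_hf=f(\cdot+h)-f$.

\begin{cond}\label{f:cond}
The function $f$ is continuous and compactly supported, and $\|\Delta_h^4f\|_{L^1}\lesssim|h|^{1+\gamma}$ with some $\gamma\in(0,3)$.
\end{cond}

Our symbols are uniformly bounded, so compact support is no restriction. A $C^4$ function satisfies the condition with every $\gamma<3$, and $|t-t_0|^\gamma$ satisfies it with the exponent $\gamma$. The functions of \cite{S17}, which are $C^2$ apart from finitely many singularities of order $\gamma_0$, satisfy it with every $\gamma<\min\{\gamma_0,1\}$.

Put $r_z(t)=(t-z)^{-1}$. Following Dyn'kin \cite{Dyn}, we have
\begin{equation}\label{HS:eq}
f(t)=\frac1\pi\iint\bar\p\tilde f(z)\,r_z(t)\,dx\,dy,\qquad \int|\bar\p\tilde f(x+iy)|\,dx\lesssim|y|^\gamma,
\end{equation}
with a compactly supported extension $\tilde f$ vanishing for $|y|\ge1$. Indeed, let $\kappa\in C_0^\infty(\R)$ equal $1$ near $0$. The $\bar\p$-derivative of $(2\pi)^{-1}\int e^{izs}\kappa(ys)\hat f(s)\,ds$ is $y^{-1}$ times a Littlewood--Paley piece of $f$ at frequency $1/|y|$. It remains to multiply by a cut-off equal to $1$ near $\supp f$.

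\subsection{The symbols}
From now on $a$ is real, and $|a|\le A_0$ with a fixed $A_0$. Let $\alpha\ge1$, and define the integer $K$ by $2^K\le\alpha<2^{K+1}$. For $a\in L^2$ put
\[
\omega(t)=\sup_{|\eta|\le t}\|\Delta_\eta a\|_{L^2}^2,\qquad
\CE_\alpha=\int_{1/\alpha}^\infty\frac{\omega(t)}{t^2}\,dt,\qquad w_k=2^k\omega(2^{-k}),\quad k\in\mathbb Z.
\]
Then $w_{k\pm1}\le2w_k$, $\alpha\omega(1/\alpha)\asymp w_K$, and by Plancherel's theorem
\begin{equation}\label{om:eq}
\omega(t)\asymp\int\min\{1,t|v|\}^2|\check a|^2dv,\qquad
\CE_\alpha\asymp\sum_{k\le K}w_k\asymp\int\min\{|v|,\alpha\}|\check a|^2dv .
\end{equation}

Fix an even $\zeta\in C_0^\infty(B(0,1))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1/2)$. Define $a_k$ by $\check a_k(v)=\zeta(2^{-k}v)\check a(v)$. Thus $a_k=\phi_k*a$, where $\phi_k=2^{kd}\phi(2^k\cdot)$ is a real Schwartz function which reproduces polynomials, and
\[
\|a-a_k\|_{L^2}^2+4^{-k}\|\nabla a_k\|^2_{L^2}\lesssim2^{-k}w_k .
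\]
For $0<q\le2$ let
\begin{gather*}
e_0=[a]_q^q,\qquad e_k=2^{k(1-d)}\,[(a-a_k)(2^{-k}\cdot)]_q^q,\quad k\ge1,\\
\Sigma_q=\sum_{k=0}^Ke_k,\qquad M_q=\max_{0\le k\le K}e_k .
\end{gather*}
Convolution with $\phi_j$, $j\ge k$, is uniformly bounded in the quasi-norm $[u(2^{-k}\cdot)]_q$. Hence $e_k(a_n)\lesssim e_k(a)$ for $k\le n$, while $e_k(a_n)=0$ for $k>n\ge0$. Jensen's inequality and the boundedness of $a$ give
\[
\int\bigl(|a-a_k|^q+|a-a_k|^2\bigr)d\xi\lesssim2^{-k}e_k,\qquad k\ge0 .
\]
By \eqref{om:eq} it follows that $w_k\lesssim\sum_{j=0}^k2^{j-k}e_j$ for $k\ge0$, and $w_k\lesssim2^ke_0$ for $k\le0$. Consequently
\begin{equation}\label{we:eq}
\sup_{k\le K}w_k\lesssim M_q,\qquad \sum_{k\le K}w_k\lesssim\Sigma_q .
\end{equation}
The condition $\sup_ke_k<\infty$ defines a variant of the Besov class $B^{1/q}_{q,\infty}$. For $q=2$ it means that $a\in L^2$ and $\omega(t)\lesssim t$, which is true for every bounded $a\in BV$.

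\subsection{The main results}
The remainder $\CR_\alpha$ is defined by \eqref{main:eq}. In each theorem it is part of the claim that $D_\alpha$ is trace class and that the integral $\CB^{(\alpha)}$ converges absolutely. For a set of finite perimeter, $\p\Lambda$ in \eqref{B:eq} means the reduced boundary.

\begin{thm}\label{all:thm}
Let $f\in C^4$. Let $\Lambda$ have finite perimeter, and let $\Lambda$ or its complement have finite measure. Then for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{all:eq}
|\CR_\alpha(a,\Lambda;f)|\le\delta\,\CE_\alpha+C_\delta\,\alpha\omega(1/\alpha)
\end{equation}
for all $\alpha\ge1$ and all real $a\in L^2$ with $|a|\le A_0$.

Furthermore, let $a$ depend on $\alpha$ in an arbitrary way. Then $\CR_\alpha=o(\CE_\alpha)$ holds for all such $f$ and $\Lambda$ if and only if
\begin{equation}\label{slow:eq}
\alpha\omega(1/\alpha)=o(\CE_\alpha),\qquad\alpha\to\infty .
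\end{equation}
\end{thm}

\begin{rem}
If $f''>0$ and the perimeter is positive, then $-\CB^{(\alpha)}\asymp\CE_\alpha$, so $\CE_\alpha$ is the true size of the main term. For a fixed symbol, \eqref{slow:eq} says that $\CE_\alpha$ is slowly varying. This includes all bounded symbols from $H^{1/2}$ or $BV$. For $a=\chi_\Omega$ and smooth $f$ we recover the formula of \cite{FDSS}.
\end{rem}

\begin{thm}\label{main:thm}
Let $0<q\le2$, let $f$ satisfy Condition \ref{f:cond} with $\gamma>q$, and let $\Lambda$ be a Lipschitz region. Then for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{lip:eq}
|\CR_\alpha(a,\Lambda;f)|\le\delta\,\Sigma_q+C_\delta\,\alpha\omega(1/\alpha)
\end{equation}
for all $\alpha\ge1$ and all real $a$ with $|a|\le A_0$ and $[a]_q<\infty$.

If $\Lambda$ is regular, then \eqref{lip:eq} holds with $M_q$ in place of $\Sigma_q$. In particular,
\begin{equation}\label{reg:eq}
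\bigl|\tr D_\alpha(a,\Lambda;f)-\alpha^{d-1}\CB^{(\alpha)}(a;\p\Lambda,f)\bigr|\lesssim\alpha^{d-1}M_q .
\end{equation}
\end{thm}

The order in \eqref{reg:eq} cannot be improved, and the estimate fails for $\gamma<q$; see Remark \ref{sharp:rem}.

Our last theorem concerns the symbols of \cite{S17}. Let $\rho(\xi)=\dist(\xi,\p\Omega)$, and suppose that for $0<T\le1$ and some $\beta>d$ the real symbols $a_T$ satisfy
\begin{equation}\label{aT:eq}
|a_T-\chi_\Omega|\lesssim\langle\rho/T\rangle^{-\beta},\qquad|\nabla^ma_T|\lesssim T^{-m}\langle\rho/T\rangle^{-\beta},\quad m\ge1 .
\end{equation}

\begin{thm}\label{two:thm}
Let $\Lambda,\Omega$ be Lipschitz regions, let \eqref{aT:eq} hold, and let $f$ satisfy Condition \ref{f:cond} with $\gamma>d/\beta$. Put $\tau=\min\{\alpha,1/T\}$. Then
\[
\tr D_\alpha(a_T,\Lambda;f)=\alpha^{d-1}\bigl(U(f)\GV_1\log\tau+o(\log\tau)\bigr),\qquad\tau\to\infty .
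\]
If $\Lambda$ and $\Omega$ are regular, then $o(\log\tau)$ can be replaced by $O(1)$, uniformly in $\alpha\ge1$ and $T\in(0,1]$.
\end{thm}

\section{The Fermi symbol. Entanglement entropy}\label{fermi:sect}

The numbers $e_k$ are conveniently estimated by local polynomial approximation. For a fixed $N$ put
\[
o(\xi,r)=\inf_{\deg p<N}\|a-p\|_{L^\infty(B(\xi,r))},\qquad\Theta(r)=\int o(\xi,r)^q\,d\xi .
\]

\begin{lem}\label{poly:lem}
For every $m$ we have $e_k\lesssim2^k\sum_{j\ge0}2^{-mj}\Theta(2^{j-k})$, $k\ge1$.
\end{lem}

\begin{proof}
Fix $j_0$ with $2^{j_0}>2\sqrt d$. Let $p_j$ be a best polynomial on $B_j=B(\xi,2^{j-k})$, and let $o_j=o(\xi,2^{j-k})$. Since $|p_{j+1}-p_j|\le2o_{j+1}$ on $B_j$, we have $|a-p_{j_0}|\lesssim2^{Nj}o_j$ on $B_j$ for $j\ge j_0$. The function $\phi_k$ reproduces $p_{j_0}$ and decays rapidly. Therefore $|a-a_k|\lesssim\sum_{j\ge j_0}2^{-m'j}o_j$ on $B(\xi,\sqrt d\,2^{-k})$ for every $m'$. Raise this to the power $q$ and integrate in $\xi$.
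\end{proof}

Let
\[
a_{T,\mu}=\bigl(1+e^{(h-\mu)/T}\bigr)^{-1},\quad T>0,\qquad a_{0,\mu}=\chi_{\{h<\mu\}} .
\]
The R\'enyi function of order $\gamma>0$ is $\eta_\gamma(t)=(1-\gamma)^{-1}\log(t^\gamma+(1-t)^\gamma)$ on $(0,1)$, and zero elsewhere; $\eta_1$ is defined as a limit. As in \cite{LSS,S17}, the entanglement entropy is
\[
\mathrm H_\gamma(T,\mu;\alpha\Lambda)=\tr D_\alpha(a_{T,\mu},\Lambda;\eta_\gamma)+\tr D_\alpha(a_{T,\mu},\R^d\setminus\Lambda;\eta_\gamma).
\]
In \cite{S17} the level $\mu$ is fixed and $\nabla h\ne0$ on the Fermi surface. The next theorem needs neither assumption.

\begin{thm}\label{fermi:thm}
Let $h$ be a real polynomial such that $h(\xi)\ge|\xi|^{\beta_1}$ for large $\xi$, with some $\beta_1>0$. Let $\Lambda$ be regular and $\gamma>0$. Then
\[
\mathrm H_\gamma(T,\mu;\alpha\Lambda)=2\alpha^{d-1}\CB^{(\alpha)}(a_{T,\mu};\p\Lambda,\eta_\gamma)+O(\alpha^{d-1}),
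\]
uniformly in $\alpha\ge1$, $T\in[0,1]$ and $\mu$ in bounded intervals.
\end{thm}

\begin{proof}
By \eqref{reg:eq} it is enough to show that $e_k\lesssim1$ for every $q\in(0,1)$. This is clear for $e_0$. Let $T>0$, let $u=(h-\mu)/T$, and let $J$ be the interval $u(B(\xi,r))$. By Markov's inequality, $r^j|\nabla^ju|\lesssim|J|$ on $B(\xi,r)$ for $j\ge1$. Every term of $\nabla^Na_{T,\mu}$ contains at least $N/\deg h$ such derivatives. Using Taylor's formula if $|J|\le1$, and a constant polynomial otherwise, we get for $N\ge q^{-1}\deg h$
\[
o(\xi,r)^q\lesssim\min\{1,|J|\}\,e^{-q\dist(0,J)}\lesssim\int_Je^{-q|s|}ds .
\]
If $s\in J$, then $\xi$ lies within distance $r$ of the algebraic set $\{h=\mu+Ts\}$, which is contained in a ball of radius $C\langle s\rangle^{1/\beta_1}$. The $r$-neighbourhood of a proper algebraic subset of bounded degree, contained in a ball of radius $L$, has volume $O(rL^{d-1}+r^d)$; see \cite{Won}. Hence $\Theta(r)\lesssim r+r^d$. For $T=0$ this follows directly from the same volume bound. Now use Lemma \ref{poly:lem}.
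\end{proof}

For example, let $h=(|\xi|^2-1)^2$. As $\mu\downarrow0$, the Fermi sea $\Omega=\{h<\mu\}$ collapses onto a sphere. We show in Section \ref{compar:sect} that
\begin{equation}\label{shell:eq}
\mathrm H_\gamma(T,\mu;\alpha\Lambda)=2\alpha^{d-1}\Bigl(U(\eta_\gamma)\GV_1\log\min\Bigl\{\alpha\sqrt\mu,\frac\mu T\Bigr\}+O(1)\Bigr),
\end{equation}
uniformly in $0<T\le\mu\le1/2$ and $\alpha\ge\mu^{-1/2}$.

\section{Estimates for the dyadic pieces}\label{dyadic:sect}

In Sections \ref{dyadic:sect}--\ref{proof1:sect} the set $\Lambda$ is a Lipschitz region, $z$ ranges over a bounded set, and
\[
y=|\operatorname{Im}z|\in(0,1],\qquad \ell=\log_2(2/y).
\]

\subsection{The decomposition}
The operator $D_\alpha(a,\Lambda;f)$ is unitarily equivalent to $D_1(a,\alpha\Lambda;f)$. We also need larger dilates of $\Lambda$. For $\lambda\ge\alpha$ put
\[
A=\op(a),\qquad P=\chi_{\lambda\Lambda},\qquad P^\perp=1-P,\qquad X^\circ=PXP^\perp+P^\perp XP,
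\]
and normalize traces and norms by
\[
\ntr X=\lambda^{1-d}\tr X,\qquad|X|_p^p=\lambda^{1-d}\|X\|_p^p .
\]
The resolvent identity gives
\begin{equation}\label{D:eq}
D_1(a,\lambda\Lambda;r_z)=P\bigl(r_z(A-A^\circ)-r_z(A)\bigr)P=r_z(A-A^\circ)\cdot PAP^\perp\cdot P^\perp r_z(A)P .
\end{equation}
This operator has norm at most $2/y$, and its $q/2$-quasi-norm is $O(y^{-3}\|A^\circ\|_q^2)$. Thus
\begin{equation}\label{Dtr:eq}
|D_1(a,\lambda\Lambda;r_z)|_1\lesssim y^{-1-q}|A^\circ|_q^q .
\end{equation}

For integers $k\le K$ let $b_k=a_k-a_{k-1}$. When $\lambda=\alpha$ we also admit the index $K+1$, with $b_{K+1}=a-a_K$. Put $V_k=\op(b_k)^\circ$. For a set $I$ of indices write $b_I=\sum_{k\in I}b_k$ and $V_I=\op(b_I)^\circ$. If $I$ is an interval, then $|b_I|\lesssim1$.

The kernel $\check b_k(v)$ vanishes for $|v|<2^{k-2}$ and, if $k\le K$, for $|v|>2^k$. Let $\chi_k$ be the indicator of the $2^k$-neighbourhood of $\p(\lambda\Lambda)$. Then $V_k=\chi_kV_k\chi_k$ for $k\le K$. This neighbourhood is covered by $O((\lambda2^{-k})^{d-1})$ cubes of side $2^k$, and it meets any ball of radius $r\ge2^k$ in a set of measure $O(2^kr^{d-1})$. For $k=K+1$ its role is played by the bounded one of the two sets $\alpha\Lambda$, $\R^d\setminus\alpha\Lambda$. In particular,
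\begin{equation}\label{V2:eq}
|\chi_k\op(u)|_2^2\lesssim2^k\|u\|_{L^2}^2,\qquad|V_k|_2^2\lesssim w_k .
\end{equation}

\begin{lem}\label{Vq:lem}
We have $|V_{(-\infty,0]}|_q^q\lesssim e_0$, and $|V_{(j,k]}|_q^q\lesssim\sum_{i=j}^{\min\{k,K\}}e_i$ for $0\le j<k$. Consequently $|A^\circ|_q^q\lesssim\Sigma_q$ if $\lambda=\alpha$.
\end{lem}

\begin{proof}
For $V_{(-\infty,0]}=\op(a_0)^\circ$ and for a single $V_k$ this is \eqref{BS:eq}. For $q\le1$ we add these bounds. For $1<q\le2$, consider the linear map $(u_i)_{1\le i\le K}\mapsto\sum_i\op(\tilde u_i)^\circ$. Here the kernel of $\op(\tilde u_i)$ is that of $\op(u_i)$, multiplied by a smooth cut-off to $|v|\asymp2^i$ which equals $1$ on $\supp\check b_i$. The estimate
\[
\Bigl|\sum_i\op(\tilde u_i)^\circ\Bigr|_p^p\lesssim\sum_i2^{i(1-d)}[u_i(2^{-i}\cdot)]_p^p
\]
holds for $p=1$ by \eqref{BS:eq}. It holds for $p=2$ because the kernels have bounded overlap. Complex interpolation gives it for $p=q$, and we take $u_i=b_i$.
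\end{proof}

\subsection{Removing one scale}
Until the end of Section \ref{scale:sect} we assume that $a$ has compact support. Then all $V_I$ which occur are trace class, and $\|V_{(-\infty,k]}\|_1\lesssim\lambda^{d-1}2^k\|a\|_{L^1}$ by \eqref{BS:eq}. Let $\tilde a$ be either $a$ or one of the $a_n$, and define
\[
R_I=r_z(\op(\tilde a)-V_I),\qquad R=R_\varnothing,\qquad F_\lambda(I;\tilde a)=\ntr P(R_I-R).
\]
The operators $V_I$ are always built from $a$. By \eqref{D:eq},
\begin{equation}\label{F:eq}
\begin{aligned}
\alpha^{1-d}\tr D_\alpha(a,\Lambda;r_z)&=F_\alpha((-\infty,K+1];a),\\
\lambda^{1-d}\tr D_\lambda(a_K,\Lambda;r_z)&=F_\lambda((-\infty,K];a_K).
\end{aligned}
\end{equation}
If $k\in I$ and $I^-=I\setminus\{k\}$, then
\begin{equation}\label{G:eq}
F_\lambda(I;\tilde a)-F_\lambda(I^-;\tilde a)=\ntr(V_kG),\qquad G=R_{I^-}PR_I .
\end{equation}

\begin{lem}\label{remove:lem}
Let $I$ be a union of at most $\nu$ intervals. Then the difference \eqref{G:eq} is $O(\nu y^{-3}w_k)$. If $k\ge1$, it is also $O(\nu y^{-1-q}M_q)$. If $(-\infty,0]\subset I$, the latter bound also holds for $F_\lambda(I;\tilde a)-F_\lambda(I\setminus(-\infty,0];\tilde a)$.
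\end{lem}

\begin{proof}
For $q\le1$ the bounds involving $M_q$ follow from Lemma \ref{Vq:lem}, since
\[
|R_I-R_J|_1\le(2/y)^{1-q}|R_I-R_J|_q^q\lesssim y^{-1-q}|V_I-V_J|_q^q .
\]

For the remaining bounds let $E$ be the bounded one of the sets $\lambda\Lambda$, $\R^d\setminus\lambda\Lambda$. Write
\[
V_k=\sum_Q(Z_Q+Z_Q^*),\qquad Z_Q=\chi_{Q\cap E}\op(b_k)(1-\chi_E),
\]
where $Q$ runs over a grid of cubes of diameter $2^{k-4}$. There are $O((\lambda2^{-k})^{d-1})$ non-zero terms. We treat $Z=Z_Q$; the adjoints are handled in the same way.

Let $\theta$ be a smooth bump function at scale $2^k$, equal to $1$ on $Q$ and supported within distance $2^{k-3}$ of $Q$. Then $\theta Z=Z$ and $Z\theta=0$, so that $\tr ZG=\tr Z[G,\theta]$. Each $\op(a_j)$ is an average, with weight $\phi_j$, of the operators $e^{i\eta\cdot x}Ae^{-i\eta\cdot x}$. Therefore
\[
\|[G,\theta]\|_p\lesssim\nu y^{-3}\|[A,\theta]\|_p,\qquad p\ge1 .
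\]
Both $\|Z\|_2^2$ and $\|[A,\theta]\|_2^2$ are $O(2^{k(d-1)}w_k)$. This proves the first bound.

Now let $1<q\le2$ and $k\ge1$. We claim that
\begin{equation}\label{comm:eq}
\|Z\|_q^q+\|[A,\theta]\|_q^q\lesssim2^{k(d-1)}M_q .
\end{equation}
For $Z$ and for $[\op(a-a_{k-1}),\theta]$ this is \eqref{BS:eq}. Let $b=b_j$ with $1\le j<k$, or let $b=a_0$ and $j=0$. Expand $\theta$ in a Fourier integral. On $\supp\check b$ the function $e^{i\eta\cdot v}-1$ agrees with the Fourier transform of a function whose $L^1$-norm is $O(2^j|\eta|)$. Hence, with a cube $Q^*$ of side $C2^k$,
\[
\|[\op(b),\theta]\|_q\lesssim2^{j-k}\|\chi_{Q^*}\op(b)\|_q\lesssim2^{(j-k)(1-1/q)}\bigl(2^{k(d-1)}M_q\bigr)^{1/q}.
\]
Summation over $j$ gives \eqref{comm:eq}.

Split $Z=Z'+Z''$, where $Z''$ is the part of the singular value decomposition with singular values at most $y$. Then $\theta Z''=Z''$ and $Z''\theta=0$. Moreover, with $q'=q/(q-1)$,
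\[
\|Z'\|_1\le y^{1-q}\|Z\|_q^q,\qquad\|Z''\|_{q'}\le y^{2-q}\|Z\|_q^{q-1}.
\]
Thus
\[
|\tr ZG|\le y^{-2}\|Z'\|_1+\|Z''\|_{q'}\|[G,\theta]\|_q\lesssim\nu y^{-1-q}2^{k(d-1)}M_q,
\]
and it remains to sum over $Q$.

To remove $(-\infty,0]$, repeat this with $a_0$ in place of $b_k$, unit cubes $Q$, and $I^-=I\setminus(-\infty,0]$. Now $\tr Z''P=0$, so that
\[
\tr Z''G=\tr Z''\chi_{Q^*}(G-z^{-2}P)\chi_{Q^*}.
\]
The identity $R_J+z^{-1}=z^{-1}(\op(\tilde a)-V_J)R_J$ and \eqref{BS:eq} show that the operator following $Z''$ has $q$-norm $O(\nu y^{-3}e_0^{1/q})$. We conclude as before.
\end{proof}

\subsection{Thin boundary layers}
The next lemma limits the concentration of $R_IV_k$ near the boundary. Its proof combines the Combes--Thomas argument \cite{CT}, applied to the logarithm of the frequency, with a quantitative form of Strichartz's multiplier theorem \cite{Str}.

\begin{lem}\label{layer:lem}
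Let $j\le k\le K$, and let $I$ be an interval. Then
\[
|\chi_jRV_k|_2\lesssim y^{-1}2^{-(k-j)/4}w_k^{1/2},\qquad|\chi_jR_IV_k|_2\lesssim y^{-1}2^{-cy(k-j)}w_k^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\Pi_0$ and $\Pi_i$, $i\ge1$, be the Fourier projections onto $|\xi|\le2^{-k}$ and $2^{i-1-k}<|\xi|\le2^{i-k}$. A convolution with a Schwartz kernel of width $2^{k-i}$ acts as the identity on the range of $\Pi_i$. Schur's test for this convolution gives
\begin{equation}\label{Pi:eq}
\|\chi_{j'}\Pi_i\|\lesssim2^{(i+j'-k)/2},\qquad j'\le k .
\end{equation}
For $i\ge1$ we have $\|\Pi_iu\|\lesssim\sup_{|h|\le2^{k-i}}\|\Delta_hu\|$. For such $h$,
\[
|\Delta_h(Pu)|\le|\Delta_hu|+\chi_{k-i}|u| .
\]
Together with \eqref{Pi:eq} this yields $\|\Pi_iP\Pi_{i'}\|\lesssim2^{-|i-i'|/2}$.

For $0<s\le1/4$ put $\Gamma=\sum_i2^{s\min\{i,k-j\}}\Pi_i$. Summing along the diagonals $i-i'=n$, and using \eqref{Pi:eq} for the second bound, we obtain
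\[
\|\Gamma P\Gamma^{-1}-P\|\lesssim\sum_n(2^{s|n|}-1)2^{-|n|/2}\lesssim s,\qquad\|\chi_j\Gamma^{-1}\|\lesssim2^{-s(k-j)} .
\]
As $\Gamma$ commutes with Fourier multipliers, $\|\Gamma V_I\Gamma^{-1}-V_I\|\lesssim s$. Let $Y=R$ and $s=1/4$, or let $Y=R_I$ and $s=cy$. In both cases $\|\Gamma Y\Gamma^{-1}\|\le2/y$.

Choose a Lipschitz function $\psi$ with $\chi_k\le\psi\le\chi_{k+1}$ and $|\nabla\psi|\lesssim2^{-k}$. Then $\|\Gamma\psi\|_{L^2}^2\lesssim\lambda^{d-1}2^k$. Hence, for $u=P\psi$ and $u=P^\perp\psi$,
\[
\|\chi_jYu\|_{L^2}^2\lesssim y^{-2}4^{-s(k-j)}\lambda^{d-1}2^k .
\]
The same bound holds with $e^{i\xi\cdot x}u$ in place of $u$, since conjugation by $e^{i\xi\cdot x}$ only translates the symbols. Finally,
\[
V_k=P\psi\op(b_k)P^\perp+P^\perp\psi\op(b_k)P,
\]
and
\[
\|\chi_jYu\op(b_k)\|_2^2=(2\pi)^{-d}\int|b_k(\xi)|^2\,\|\chi_jY(e^{i\xi\cdot x}u)\|_{L^2}^2\,d\xi .\qedhere
\]
\end{proof}

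\section{The contribution of one scale}\label{scale:sect}

When $k=\max I\le K$, we denote the difference \eqref{G:eq} by $\CJ_\lambda(I;\tilde a)$. We show that it depends little on the scales far above $k$ and far below $k$, and then that it depends little on $\lambda$.

\begin{lem}\label{above:lem}
If $k=\max I\le n\le K$, then
\[
|\CJ_\lambda(I;a)-\CJ_\lambda(I;a_n)|\lesssim y^{-4}2^{(k-n)/2}(w_kw_n)^{1/2}.
\]
\end{lem}

\begin{proof}
Mark the resolvents with $\tilde a=a_n$ by a prime, and put $X=\op(a-a_n)$. By the resolvent identity and cyclicity, the difference is at most
\[
y^{-2}\bigl(|V_kR'_{I^-}X|_1+|XR'_IV_k|_1\bigr).
\]
For $J\subset I$ we have $R'_J\chi_k=R'\chi_k(1+V_JR'_J\chi_k)$. The operator $V_JR'_J=(\op(a_n)-z)R'_J-1$ has norm $O(1/y)$. Since $XR'$ is a Fourier multiplier, \eqref{V2:eq} gives
\[
|XR'_J\chi_k|_2\lesssim y^{-2}2^{k/2}\|a-a_n\|_{L^2}\lesssim y^{-2}2^{(k-n)/2}w_n^{1/2}.
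\]
Apply this for $z$ and $\bar z$, and use $V_k=\chi_kV_k\chi_k$ and \eqref{V2:eq} once more.
\end{proof}

\begin{lem}\label{below:lem}
Let $I=I'\cup[k_1,k]$, where $I'\subset(-\infty,k_1-g]$ and $g\ge1$. Then $|\CJ_\lambda(I;\tilde a)-\CJ_\lambda([k_1,k];\tilde a)|$ is bounded, up to a constant, by each of the quantities
\begin{equation}\label{below:eq}
y^{-3}\sum_{j<k_1}2^{-cy(k-j)}(w_jw_k)^{1/2},\qquad y^{-4}2^{-g/4}\sup_{j\le k}w_j .
\end{equation}
\end{lem}

\begin{proof}
By the resolvent identity, the difference is at most
\[
y^{-2}\bigl(|V_kR_{[k_1,k)}V_{I'}|_1+|V_{I'}R_{[k_1,k]}V_k|_1\bigr).
\]
Each of these norms is at most $\sum_{j\in I'}|V_j|_2\,|\chi_jR_JV_k|_2$, with an interval $J\subset[k_1,k]$ and with $z$ or $\bar z$. The first bound now follows from Lemma \ref{layer:lem}. For the second, write
\[
R_JV_k=RV_k+\sum_{i\in J}RV_i\,R_JV_k .
\]
The same lemma gives $|\chi_jR_JV_k|_2\lesssim y^{-2}\sum_{i=k_1}^k2^{-(i-j)/4}w_i^{1/2}$, and we sum over $j\le k_1-g$.
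\end{proof}

\begin{lem}\label{flat:lem}
Let $I=[k_1,k]$ and $k\le n\le K-C$, with a sufficiently large $C=C(\Lambda)$. Then for all $\lambda\ge\alpha$
\[
|\CJ_\lambda(I;a_n)-\CJ_\alpha(I;a_n)|\lesssim y^{-N}4^{n-k_1}\varepsilon(2^n/\alpha)^{1/6}\,w_n .
\]
\end{lem}

\begin{proof}
The statement is invariant under dilations, so let $n=0$. Put $m=-k_1$ and $w=w_0$. Then $\|b_J\|_{L^2}\lesssim2^mw^{1/2}$ for intervals $J\subset I$. A superscript $E$ will indicate that an operator is built with $\chi_E$ in place of $P$.

Call an operator $Y$ \emph{local} if
\[
\|\chi_QY\chi_{Q'}\|\lesssim y^{-N}e^{-cy\dist(Q,Q')}
\]
for all cubes $Q,Q'$ of the unit lattice. A product of two local operators is local. The operators $\op(a_0)-V_J^E$ are uniformly bounded, and their kernels vanish for $|x-x'|>1$. On a fixed interval $r_z$ is approximated by polynomials of degree $j$ with error $O(y^{-2}e^{-cyj})$. Hence all the resolvents $R_J^E$ are local.

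\underline{Step 1. Changing the set.}
Let $Z$ be a trace class operator whose kernel is supported in $B\times B$, $B=B(u,C)$, and vanishes for $|x-x'|<2^{-m-2}$. Let $E,E'$ be measurable sets, let $\Xi=E\triangle E'$, and let $\Xi_h$ be the $h$-neighbourhood of $\Xi$, where $0<h\le2^{-m-4}$. We claim that
\begin{multline}\label{step:eq}
|\tr Z(G^E-G^{E'})|\lesssim y^{-N}w^{1/2}\|Z\|_2\\
\times\sum_{\rho=1}^\infty e^{-cy\rho}\Bigl(h^{-1}|\Xi\cap B(u,\rho)|^{1/2}+2^m|\Xi_h\cap B(u,\rho)|^{1/2}\Bigr).
\end{multline}
Put $\sigma=\chi_E-\chi_{E'}$. The difference $G^E-G^{E'}$ consists of two terms containing a factor $V_J^E-V_J^{E'}$, and the term
\[
R^{E'}_{I^-}\sigma R^E_I=(1+R^{E'}_{I^-}V^{E'}_{I^-})\,R\sigma R\,(1+V_I^ER_I^E).
\]
Let $R^h$ be obtained by multiplying the kernel of $R$ by $\zeta((x-x')/h)$, and let $S=R^h\sigma R^h$. Then $\|R^h\|\lesssim1/y$ and $S=\chi_{\Xi_h}S\chi_{\Xi_h}$. The kernel of $S$ vanishes for $|x-x'|>2h$, so $\tr ZS=0$.

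The operator $G^E-G^{E'}-S$ is a finite sum of products $Y_1XY_2$, where $Y_1,Y_2$ are local and $X$ is one of
\[
V_J^E-V_J^{E'},\quad(R-R^h)\sigma,\quad\sigma(R-R^h),\quad V_{I^-}^{E'}\chi_{\Xi_h},\quad\chi_{\Xi_h}V_I^E .
\]
The symbol of $R-R^h$ has $L^2$-norm at most $Ch^{-1}\|\nabla(r_z\circ a_0)\|_{L^2}\lesssim h^{-1}y^{-2}w^{1/2}$. The kernel of $V_J^E-V_J^{E'}$ is bounded by $|\check b_J(x-x')|(\chi_\Xi(x)+\chi_\Xi(x'))$. So for each $X$ one of the norms $\|\chi_QX\|_2$, $\|X\chi_Q\|_2$, on the same side for all $Q$, is
\[
O\Bigl(y^{-2}w^{1/2}\bigl(h^{-1}|\Xi\cap Q^*|^{1/2}+2^m|\Xi_h\cap Q^*|^{1/2}\bigr)\Bigr),
\]
where $Q^*$ is the triple of $Q$. Insert $1=\sum_Q\chi_Q$ on that side of $X$ in $\chi_BY_1XY_2\chi_B$, and use locality. This proves \eqref{step:eq}.

For $E'=\varnothing$ we have $G^{E'}=0$. Taking $h=2^{-m-4}$ we get
\begin{equation}\label{step2:eq}
|\tr ZG^E|\lesssim y^{-N}2^mw^{1/2}\|Z\|_2 .
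\end{equation}

\underline{Step 2. Comparison with half-spaces.}
Let $\{\varphi_i\}$ be a smooth partition of unity near $\p\Lambda$, subordinate to the charts. In the $i$-th chart put $u=(\hat u,\lambda\Phi_i(\hat u/\lambda))$, and let $\psi_u$ be the indicator of the box $\{|\hat x-\hat u|_\infty<1/2,\ |x_d-u_d|<C\}$. If $C$ is large, then, with $E=\lambda\Lambda$,
\[
\CJ_\lambda(I;a_0)=\lambda^{1-d}\sum_i\int\tr\bigl(\varphi_i(\cdot/\lambda)\,\psi_uV_k^EG^E\bigr)\,d\hat u .
\]
By \eqref{step2:eq}, replacing $\varphi_i(\cdot/\lambda)$ with the number $\varphi_i(u/\lambda)$ costs $O(y^{-N}4^mw/\lambda)$.

Next replace $E$ by the tangent half-space $H$ at $u$, which exists for almost all $\hat u$. For $\Xi=E\triangle H$ and $\rho\ge1$ we have
\[
\lambda^{1-d}\int|\varphi_i(u/\lambda)|\,|\Xi\cap B(u,\rho)|\,d\hat u\lesssim\rho^{d+1}\varepsilon(1/\lambda).
\]
For $\rho\le c\lambda$ this follows from the definition and subadditivity of $\varepsilon$, and for larger $\rho$ it is trivial. Also,
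\[
|\Xi_h\cap B(u,\rho)|\le|\Xi\cap B(u,\rho)|+Ch\rho^{d-1}.
\]
Apply \eqref{step2:eq} to $Z=\psi_u(V_k^E-V_k^H)$. Apply \eqref{step:eq} to $Z=\psi_uV_k^H$, with $h=c2^{-m}\varepsilon(1/\lambda)^{1/3}$. By the Cauchy--Schwarz inequality in $\hat u$, the total cost is $O(y^{-N}4^mw\,\varepsilon(1/\lambda)^{1/6})$.

By translation invariance, $\tr(\psi_uV_k^HG^H)$ depends on $\hat u$ and $\lambda$ only through $\nabla\Phi_i(\hat u/\lambda)$. Thus the expression we have reached is independent of $\lambda$. Since $\varepsilon(1/\lambda)\le\varepsilon(1/\alpha)$, the lemma follows.
\end{proof}

\section{The coefficient $\CB^{(\tau)}$}\label{coeff:sect}

In this section we write $\CB^{(\tau)}(a)=\CB^{(\tau)}(a;\p\Lambda,r_z)$. Let $l_z(s)=\log(s-z)$. A direct calculation gives
\begin{equation}\label{U:eq}
U(s,s';r_z)=\bigl(r_z(s)-r_z(s')\bigr)\bigl(l_z(s)-l_z(s')\bigr).
\end{equation}
For bounded real $s,s'$ we have
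\begin{equation}\label{rl:eq}
y|r_z(s)-r_z(s')|+\ell^{-1}|l_z(s)-l_z(s')|\lesssim\min\{1,|s-s'|/y\}.
\end{equation}
If $z_t=z\pm it$ moves away from the real axis, then
\begin{equation}\label{mink:eq}
|l_z(s)-l_z(s')|\le\int_0^\infty|r_{z_t}(s)-r_{z_t}(s')|\,dt .
\end{equation}
Put $r=r_z\circ a$ and $l=l_z\circ a$.

\begin{lem}\label{comp:lem}
Suppose that $e_j\le M$ for $0\le j\le n$. Then for $|\eta|\ge2^{-n-1}$
\[
y\|\Delta_\eta r\|_{L^2}+\|\Delta_\eta l\|_{L^2}\lesssim\bigl(y^{-q}\ell M|\eta|\bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
By \eqref{rl:eq}, $\|r-r_z(0)\|_{L^2}^2\lesssim y^{-2-q}M$. In view of \eqref{om:eq}, the bound for $r$ will follow from
\begin{equation}\label{tail:eq}
\int_{|v|>2^{k+2}}|\check r(v)|^2dv\lesssim y^{-2-q}\ell M2^{-k},\qquad0\le k\le n .
\end{equation}
Use the notation of Section \ref{dyadic:sect} with $\Lambda=B(0,2)$, $\lambda=\alpha=2^k$ and $R=r_z(A)$. Let $E=B(0,2^k)$, $E'=\R^d\setminus B(0,3\cdot2^k)$, and
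\[
X=\chi_ER\chi_{E'}=-\chi_ER\,(2P-1)A^\circ R\chi_{E'} .
\]
The left-hand side of \eqref{tail:eq} is $O(2^{-kd}\|X\|_2^2)$.

Let $j=k-\lceil4\ell\rceil$. Split $X=X_1+X_2$ according to $A^\circ=V_{(j,k+1]}+V_{(-\infty,j]}$; if $j<0$, take $X_2=0$. By Lemma \ref{Vq:lem}, $|X_1|_q^q\lesssim y^{-2q}\ell M$. The layer $\supp\chi_j$ is at distance at least $2^{k-1}$ from $E$. Therefore
\[
|X_2|_2^2\lesssim y^{-2}|\chi_ER\chi_j|_2^2\lesssim y^{-2}2^j\int_{|v|>2^{k-1}}|\check r|^2dv\lesssim y^{-6}2^{j-k}w_k\lesssim y^{-2}M .
\]
Since $\|X\|\le1/y$, the singular values satisfy $s_{2i-1}(X)\le\min\{1/y,s_i(X_1)\}+s_i(X_2)$. Thus
\[
|X|_2^2\lesssim y^{q-2}|X_1|_q^q+|X_2|_2^2\lesssim y^{-2-q}\ell M,
\]
which is \eqref{tail:eq}.

The bound for $l$ follows from \eqref{mink:eq} and Minkowski's inequality. For $y+t>1$ we use that $r_{z_t}$ has Lipschitz constant $(y+t)^{-2}$.
\end{proof}

\begin{lem}\label{coeff:lem}
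Let $\tau\ge1$.
\begin{enumerate}
\item We have $|\CB^{(\alpha)}(a)|\lesssim\min\{y^{-1-q}\Sigma_q,\ y^{-3}\CE_\alpha\}$, even with the integrand replaced by its modulus.
\item If $e_j(a),e_j(a')\le M$ for $1\le2^j\le\tau$, and $\int|a-a'|^q\le M/\tau$, then
\[
|\CB^{(\tau)}(a)-\CB^{(\tau)}(a')|\lesssim y^{-1-q}\ell^2M .
\]
\item If $e_j(a)\le M$ for all $j$, and $\|\nabla a\|_{L^2}^2\le M\tau$, then for $\tau\le\tau'\le\infty$
\[
|\CB^{(\tau')}(a)-\CB^{(\tau)}(a)|\lesssim y^{-1-q}\ell^2M .
\]
\item We have
\[
|\CB^{(\infty)}(a_K)-\CB^{(\alpha)}(a)|\lesssim\min\Bigl\{y^{-1-q}\ell^2M_q,\ y^{-3}\bigl(w_K\sup_{k\le K}w_k\bigr)^{1/2}\Bigr\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{U:eq}, the integrand in \eqref{B:eq} is $t^{-2}\Delta_{tn}r\,\Delta_{tn}l$, where $n=n_x$. The Lipschitz constants of $r_z$ and $l_z$ are $y^{-2}$ and $y^{-1}$.

(1) The second bound is immediate. For the first, let $P=\chi_{B(0,\alpha)}$. By Lemma \ref{Vq:lem},
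\[
\int_{|t|>1/\alpha}\|\Delta_{tn}r\|_{L^2}^2\frac{dt}{t^2}\lesssim\int\min\{|v|,\alpha\}|\check r|^2dv\lesssim\alpha^{1-d}\|[P,r_z(A)]\|_2^2\lesssim y^{-2-q}\Sigma_q .
\]
By \eqref{mink:eq}, the same integral for $l$ is $O(y^{-q}\Sigma_q)$. Now use the Cauchy--Schwarz inequality.

(2) Let $r',l'$ correspond to $a'$. By \eqref{rl:eq},
\[
y\|r-r'\|_{L^2}+\|l-l'\|_{L^2}\lesssim\ell\,(y^{-q}M/\tau)^{1/2}.
\]
Write $\Delta r\,\Delta l-\Delta r'\Delta l'=\Delta(r-r')\,\Delta l+\Delta r'\,\Delta(l-l')$. Apply Lemma \ref{comp:lem}, and note that $\int_{1/\tau}^\infty t^{-3/2}dt=2\tau^{1/2}$.

(3) The integral of $t^{-2}|\Delta_{tn}r\,\Delta_{tn}l|$ in $\xi$ is $O(y^{-3}M\tau)$. By Lemma \ref{comp:lem} it is also $O(y^{-1-q}\ell M/|t|)$. Use the former bound for $|t|<y^3/\tau$, and the latter for $y^3/\tau<|t|<1/\tau$.

(4) The first bound follows from (2) for the pair $a,a_K$, and (3) for $a_K$. Repeating these two proofs with the Lipschitz constants only, we get the bound
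\[
Cy^{-3}\Bigl(\|a-a_K\|_{L^2}\int_{1/\alpha}^\infty\omega(t)^{1/2}\frac{dt}{t^2}+\alpha^{-1}\|\nabla a_K\|_{L^2}^2\Bigr),
\]
which implies the second one.
\end{proof}

The last lemma is Widom's theorem for smooth symbols, which we need for Lipschitz regions. The argument is classical, cf.\ \cite{Roc}. It rests on the one-dimensional trace formula \cite[Theorem 1(a)]{W82}: if $b$ is a Schwartz function on $\R$ and $f$ is a polynomial, then
\begin{equation}\label{widom:eq}
\tr D_1(b,\R_\pm;f)=\frac1{8\pi^2}\iint\frac{U(b(s),b(t);f)}{|s-t|^2}\,ds\,dt .
\end{equation}

\begin{lem}\label{limit:lem}
If $a$ has compact support, then $F_\lambda((-\infty,K];a_K)\to\CB^{(\infty)}(a_K)$ as $\lambda\to\infty$.
\end{lem}

\begin{proof}
The kernel $\check a_K$ belongs to $C_0^\infty$. For $f(t)=t^p$, and with $s_0=s_p=0$,
\[
\tr D_\lambda(a_K,\Lambda;f)=-\int\prod_{j=1}^p\check a_K(s_j-s_{j-1})\,\Bigl|\lambda\Lambda\setminus\bigcap_j(\lambda\Lambda+s_j)\Bigr|\,ds_1\cdots ds_{p-1}.
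\]
Computing in the charts, we see that the volume, multiplied by $\lambda^{1-d}$, converges boundedly to $\int_{\p\Lambda}\max_j(-s_j\cdot n_x)\,dS_x$. For fixed $n=n_x$ integrate out the components of the $s_j$ orthogonal to $n$. This produces
\[
(2\pi)^{1-d}\int_{n^\perp}\tr D_1\bigl(a_K(\xi'+\,\cdot\,n),\R_-;f\bigr)\,d\xi' .
\]
By \eqref{widom:eq}, $\lambda^{1-d}\tr D_\lambda(a_K,\Lambda;f)\to\CB^{(\infty)}(a_K;\p\Lambda,f)$ for all polynomials $f$.

The functions $\lambda^{1-d}\tr D_\lambda(a_K,\Lambda;r_z)$ are analytic in $z$ outside a fixed real interval. By \eqref{D:eq} they are locally bounded there, uniformly in $\lambda$. We have shown that their Taylor coefficients at infinity converge to those of $\CB^{(\infty)}(a_K)$. The lemma follows from Vitali's theorem and \eqref{F:eq}.
\end{proof}

\section{Proof of Theorem \ref{main:thm}}\label{proof1:sect}

We first prove two estimates for $\CR_\alpha(r_z)=\CR_\alpha(a,\Lambda;r_z)$. Put $w^*=\sup_{k\le K}w_k$.

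\begin{prop}\label{fixed:prop}
For all $\delta,y_0>0$ there is $C$ such that
\[
|\CR_\alpha(r_z)|\le\delta\sum_{k\le K}w_k+Cw_K,\qquad y\ge y_0 .
\]
If $\Lambda$ is regular, the sum can be replaced by $w^*$.
\end{prop}

\begin{prop}\label{gaps:prop}
If $\Lambda$ is regular, then $|\CR_\alpha(r_z)|\lesssim y^{-1-q}\ell^3M_q$.
\end{prop}

\subsection{Reductions}
We may assume that $a$ has compact support. Indeed, replace $a$ by $a\chi_{B(0,n)}$ and let $n\to\infty$. The right-hand sides converge, and so does $\CB^{(\alpha)}$. In \eqref{D:eq} the first factor converges strongly and the other two converge in the Hilbert--Schmidt norm, so the trace converges as well.

By \eqref{F:eq}, Lemma \ref{limit:lem} and Lemma \ref{coeff:lem}(4), it suffices to prove the stated bounds, uniformly in $\lambda\ge\alpha$, for the difference
\begin{equation}\label{diff:eq}
F_\alpha((-\infty,K+1];a)-F_\lambda((-\infty,K];a_K).
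\end{equation}

For a set $I$ with $\max I=k\le K$ put $\CD(I)=\CJ_\alpha(I;a)-\CJ_\lambda(I;a_K)$. Let $I$ be as in Lemma \ref{below:lem}, and let $k\le n\le K-C$. In both terms we drop $I'$ by Lemma \ref{below:lem}, and pass to the symbol $a_n$ by Lemma \ref{above:lem}. Then Lemma \ref{flat:lem} gives
\begin{multline}\label{one:eq}
|\CD(I)|\lesssim\mathcal Q+y^{-4}w_k^{1/2}\Bigl(2^{(k-n)/2}w_n^{1/2}+2^{(k-K)/2}w_K^{1/2}\Bigr)\\
+y^{-N}4^{n-k_1}\varepsilon(2^n/\alpha)^{1/6}w_n,
\end{multline}
where $\mathcal Q$ is either of the quantities \eqref{below:eq}.

We call $j=K-k$ the \emph{depth} of $k$. Suppose that $\Lambda$ is regular, and put $\vartheta=\varkappa/100$, $m=\lceil\vartheta j\rceil$ and $n=k+m$. If $j\ge C$ and $k-k_1\le m$, then \eqref{one:eq} becomes
\begin{equation}\label{two:eq}
|\CD(I)|\lesssim\mathcal Q+y^{-N}2^{-cj}w^* .
\end{equation}
If $I$ is an interval, take $k_1=\max\{k-m,\inf I\}$ and the first quantity in \eqref{below:eq}. We get
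\begin{equation}\label{three:eq}
|\CD(I)|\lesssim y^{-N}2^{-cyj}w^*,\qquad j\ge C .
\end{equation}

\subsection{Proof of Proposition \ref{fixed:prop}}
Fix a large $j_0$. By Lemma \ref{remove:lem}, removing all indices $k>K-j_0$ from both terms in \eqref{diff:eq} costs $O(y^{-3}2^{j_0}w_K)$. What remains is
\[
\sum_{k\le K-j_0}\CD((-\infty,k]).
\]
If $\Lambda$ is regular, then \eqref{three:eq} bounds this sum by $\delta w^*$ for large $j_0$.

In general, use \eqref{one:eq} with $k_1=k-m$ and $n=k+m$, where $m$ is now fixed. By the Cauchy--Schwarz inequality the sum is at most
\[
C(y_0)\Bigl(2^{-cy_0m}+2^{-j_0/2}+16^m\varepsilon(2^{m-j_0})^{1/6}\Bigr)\sum_{k\le K}w_k .
\]
Choose first $m$ and then $j_0$ large. \qed

\subsection{Proof of Proposition \ref{gaps:prop}}
With constants $C_1$ and $C_2\ge2/\vartheta$ to be chosen, let
\[
g=\lceil C_1\ell\rceil,\qquad t_0=\lceil C_2g\rceil,\qquad t_{i+1}=t_i+\lceil\vartheta t_i\rceil .
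\]
Let $\nu\ge1$ be the first index with $t_\nu\ge y^{-2}$. Then $\nu\lesssim\ell$ and $t_\nu\lesssim y^{-2}$. Let $I$ be the set of those $k\ge1$ whose depth lies in one of the blocks
\[
[t_0,t_1-g),\quad[t_1,t_2-g),\quad\dots,\quad[t_{\nu-1},t_\nu-g),\quad[t_\nu,\infty).
\]
To pass to $I$ from either index set in \eqref{diff:eq}, we remove $(-\infty,0]$ and then $O(\ell^2)$ single indices. This can be done so that at each stage the set is a union of $O(\ell)$ intervals. By Lemma \ref{remove:lem} the total cost is $O(y^{-1-q}\ell^3M_q)$.

It remains to estimate
\[
F_\alpha(I;a)-F_\lambda(I;a_K)=\sum_{k\in I}\CD(I\cap(-\infty,k]).
\]
If the depth $j$ of $k$ is at least $t_\nu$, then $I\cap(-\infty,k]$ is an interval, and \eqref{three:eq} applies. Otherwise let $k_1$ be the least element of $I$ in the block containing $k$. Then $k-k_1\le\lceil\vartheta j\rceil$, and all smaller elements of $I$ are at most $k_1-g$. Thus \eqref{two:eq} applies with $\mathcal Q=y^{-4}2^{-g/4}w^*$. The whole sum is therefore bounded by
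\[
Cy^{-N}\Bigl(t_\nu2^{-g/4}+2^{-ct_0}+\sum_{j\ge y^{-2}}2^{-cyj}\Bigr)w^* .
\]
Choosing $C_1$ and then $C_2$ large, we make this $O(w^*)$. By \eqref{we:eq}, $w^*\lesssim M_q$. \qed

\subsection{Completion of the proof}
By \eqref{Dtr:eq} and Lemmas \ref{Vq:lem} and \ref{coeff:lem}(1), the trace norm of $\alpha^{1-d}D_\alpha(a,\Lambda;r_z)$ and the integral $\CB^{(\alpha)}(a;\p\Lambda,r_z)$ are both $O(y^{-1-q}\Sigma_q)$. Since $\gamma>q$, we can integrate them according to \eqref{HS:eq}. Fubini's theorem also applies inside $U$, because the integrand of $U(s,s';r_z)$ has $L^1$-norm $O(\ell/y)$. Hence $D_\alpha(a,\Lambda;f)$ is trace class, $\CB^{(\alpha)}(a;\p\Lambda,f)$ converges absolutely, and
\[
\CR_\alpha(a,\Lambda;f)=\frac1\pi\iint\bar\p\tilde f(z)\,\CR_\alpha(r_z)\,dx\,dy .
\]
The strip $|\operatorname{Im}z|<y_0$ contributes $O(y_0^{\gamma-q}\Sigma_q)$. If $\Lambda$ is regular, then by Proposition \ref{gaps:prop} it contributes
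\[
O\Bigl(M_q\int_0^{y_0}y^{\gamma-q-1}\ell^3\,dy\Bigr).
\]
Choose $y_0$ small, and use Proposition \ref{fixed:prop} and \eqref{we:eq} outside the strip. This proves both forms of \eqref{lip:eq}. Since $\alpha\omega(1/\alpha)\lesssim M_q$, the estimate \eqref{reg:eq} follows. \qed

\section{Proof of Theorem \ref{all:thm}}\label{proof2:sect}

\subsection{Sets of finite perimeter}
We use the following approximation result; cf.\ \cite{dG}. For the facts about sets of finite perimeter see \cite{AFP}.

\begin{lem}\label{approx:lem}
If $\Lambda$ has finite measure and finite perimeter, then $\chi_\Lambda$ is a limit, in the $BV$-norm, of indicators of bounded Lipschitz regions.
\end{lem}

\begin{proof}
Intersecting with a large ball, we may assume that $\Lambda$ is bounded. By De Giorgi's structure theorem, for almost every $u\in\p\Lambda$ there is an epigraph $\Gamma$ of a $1$-Lipschitz $C^1$ function such that $\sigma=\chi_\Lambda-\chi_\Gamma$ satisfies
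\[
|D\sigma|(B(u,r))+r^{-1}\|\sigma\|_{L^1(B(u,r))}=o(r^{d-1}),\qquad r\to0 .
\]
By Vitali's covering theorem there are finitely many disjoint closed balls $B_i$, with $\sum r_i^{d-1}\lesssim1$, in which this quantity is at most $\epsilon r_i^{d-1}$, and which carry all but $\epsilon$ of the perimeter. By the trace inequality in $B_i$, replacing $\Lambda$ with $\Gamma_i$ in each $B_i$ changes $\chi_\Lambda$ by $O(\epsilon)$ in $BV$. So assume that $\Lambda$ is the epigraph of $\Phi_i$ in $B_i$.

Choose cut-offs $\kappa_i\in C_0^\infty(\R^{d-1})$, $0\le\kappa_i\le1$, with the following two properties. The graph of $\Phi_i$ over $\supp\kappa_i$ lies in the interior of $B_i$. Small open cylinders $O_i\Subset B_i$ around the graphs, over which $\kappa_i=1$, carry all but $O(\epsilon)$ of the perimeter.

Mollify $\chi_\Lambda$ with a non-negative kernel at a small scale $h$. By Sard's theorem and the coarea formula, some superlevel set at a level in $(1/4,3/4)$ is smooth and has perimeter $O(\epsilon)$ outside $\bigcup O_i$. It is close to $\Lambda$ in measure. Over $\supp\kappa_i$ its boundary in $B_i$ is the graph of a $1$-Lipschitz function $\Phi_i^h=\Phi_i+O(h)$. Replace $\Phi_i^h$ by $\kappa_i\Phi_i+(1-\kappa_i)\Phi_i^h$, which is $2$-Lipschitz for small $h$. The resulting Lipschitz region coincides with $\Lambda$ in $\bigcup O_i$, and both sets have perimeter $O(\epsilon)$ elsewhere.
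\end{proof}

Let $\Lambda$ be as in Theorem \ref{all:thm}, and let $P=\chi_{\alpha\Lambda}$. If $\sigma\in BV$ takes the values $0,\pm1$, then by \eqref{om:eq}
\begin{equation}\label{BV:eq}
\|[\sigma(\cdot/\alpha),A]\|_2^2=\int|\check a(v)|^2\,\|\Delta_v\sigma(\cdot/\alpha)\|_{L^2}^2\,dv\lesssim\alpha^{d-1}\|\sigma\|_{BV}\,\CE_\alpha .
\end{equation}
In particular, $|A^\circ|_2^2\lesssim\CE_\alpha$. Together with \eqref{Dtr:eq} for $q=2$ this gives $|\CR_\alpha(r_z)|\lesssim y^{-3}\CE_\alpha$. The function $f$ satisfies Condition \ref{f:cond} with $\gamma>2$. So for a Lipschitz region \eqref{all:eq} follows from Proposition \ref{fixed:prop}, as at the end of Section \ref{proof1:sect}.

In general, apply Lemma \ref{approx:lem} to $\Lambda$ or to its complement. We find a Lipschitz region $\Lambda'$ such that $\sigma=\chi_\Lambda-\chi_{\Lambda'}$ has $\|\sigma\|_{BV}<\epsilon$. When $\Lambda$ is replaced by $\Lambda'$, the kernels of $A^\circ$ and $PAP^\perp$ change by at most the modulus of the kernel of $[\sigma(\cdot/\alpha),A]$. The same is true for $P^\perp r_z(A)P$, with $r_z(A)$ in place of $A$. By \eqref{D:eq} and \eqref{BV:eq}, the normalized trace changes by $O(y^{-3}\epsilon^{1/2}\CE_\alpha)$.

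The two boundaries differ by a set of area at most $\epsilon$, and on their intersection the normals agree up to sign almost everywhere. Hence $\CB^{(\alpha)}$ changes by $O(y^{-3}\epsilon\,\CE_\alpha)$. Integrating in $z$ and taking $\epsilon$ small, we obtain \eqref{all:eq}. This also shows that \eqref{slow:eq} is sufficient.

\subsection{Necessity}
Let $f(t)=t^2$ and $B_s=B(0,s)$, and put $g(t)=|B_1\setminus(B_1+te)|$ with a unit vector $e$. Then
\[
\tr D_\alpha(a,B_s;f)=-(s\alpha)^d\int|\check a(v)|^2\,g\bigl(|v|/(s\alpha)\bigr)\,dv .
\]
The coefficient $\CB^{(\alpha)}(a;\p B_s,f)$ is proportional to $s^{d-1}$. Therefore
\begin{equation}\label{balls:eq}
\CR_\alpha(a,B_1;f)-2^{1-d}\CR_\alpha(a,B_2;f)=\alpha\int|\check a(v)|^2\Bigl(2g\Bigl(\frac{|v|}{2\alpha}\Bigr)-g\Bigl(\frac{|v|}\alpha\Bigr)\Bigr)dv .
\end{equation}
The function $g$ vanishes at $0$, is strictly concave and increasing on $[0,2]$, and is constant afterwards. So the bracket is non-negative, and it is at least $c_\epsilon>0$ for $|v|\ge\epsilon\alpha$. By \eqref{om:eq},
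\[
\alpha\omega(1/\alpha)\lesssim\epsilon\,\CE_\alpha+c_\epsilon^{-1}\bigl(|\CR_\alpha(a,B_1;f)|+|\CR_\alpha(a,B_2;f)|\bigr).
\]
Thus the relation $\CR_\alpha=o(\CE_\alpha)$ for these two balls implies \eqref{slow:eq}. \qed

\begin{rem}\label{sharp:rem}
Let $a=\chi_{B_1}$, so that $M_q\asymp1$ for every $q$. The right-hand side of \eqref{balls:eq} stays away from zero as $\alpha\to\infty$. Hence the order $\alpha^{d-1}$ in \eqref{reg:eq} is sharp.

Next let $f(t)=|t|^\gamma$ on $[-1,1]$, with $\gamma<q$ and $\gamma\ne1$. Replacing $a$ by $\epsilon a$ multiplies $\CR_\alpha$ by $\epsilon^\gamma$ and $M_q$ by $\epsilon^q$. So \eqref{reg:eq} would force $\CR_\alpha=0$ for all $\alpha$ and all balls. The pairs $(B_2,\alpha)$ and $(B_1,2\alpha)$ give the same trace, and we would get $\CB^{(2\alpha)}=\CB^{(\alpha)}$. This is false because $U(f)\ne0$.
\end{rem}

\section{Comparison with known asymptotic formulas}\label{compar:sect}

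\begin{proof}[Proof of Theorem \ref{two:thm}]
Replacing $a_T$ by $1-a_T$ and $f(t)$ by $f(1-t)$ if necessary, we may assume that $\Omega$ is bounded. Fix $q$ with $d/\beta<q<\min\{\gamma,1\}$. Then
\[
\int\langle\rho/r\rangle^{-\beta q}d\xi\lesssim r+r^d .
\]
We apply Lemma \ref{poly:lem} with $Nq\ge2$. For $r\ge T$, approximation by constants gives $o(\xi,r)\lesssim\langle\rho/r\rangle^{-\beta}$. For $r\le T$, Taylor's formula gives $o(\xi,r)\lesssim(r/T)^N\langle\rho/T\rangle^{-\beta}$. Hence $\Theta(r)\lesssim\min\{r,r^2/T\}+r^d$, and
\[
e_k(a_T)\lesssim\min\{1,(2^kT)^{-1}\},\qquad M_q\lesssim1,\qquad\Sigma_q\lesssim1+\log\tau .
\]
By Theorem \ref{main:thm}, $\CR_\alpha=o(\log\tau)$, and $\CR_\alpha=O(1)$ if $\Lambda$ is regular.

In the same way $e_k(\chi_\Omega)\lesssim1$. Moreover,
\begin{equation}\label{width:eq}
\int|a_T-\chi_\Omega|^q\,d\xi\lesssim T,\qquad\|\nabla a_T\|_{L^2}^2\lesssim1/T .
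\end{equation}
Parts (3) and (2) of Lemma \ref{coeff:lem}, integrated according to \eqref{HS:eq}, show that
\[
\CB^{(\alpha)}(a_T;\p\Lambda,f)=\CB^{(\tau)}(\chi_\Omega;\p\Lambda,f)+O(1).
\]
By the definition \eqref{B:eq},
\begin{equation}\label{ind:eq}
\CB^{(\tau)}(\chi_\Omega;\p\Lambda,f)=\frac{U(f)}{(2\pi)^{d+1}}\int_{\p\Lambda}\int_{1/\tau}^\infty|\Omega\triangle(\Omega+tn_x)|\,\frac{dt}{t^2}\,dS_x .
\end{equation}
Computing in the charts of $\Omega$, we find for $0<t\le1$ that
\[
|\Omega\triangle(\Omega+tn_x)|=t\int_{\p\Omega}|n_x\cdot n_\xi|\,dS_\xi+O(t\,\varepsilon_\Omega(t)).
\]
So \eqref{ind:eq} equals
\[
U(f)\GV_1\log\tau+O\Bigl(1+\int_{1/\tau}^1\varepsilon_\Omega(t)\frac{dt}t\Bigr).
\]
The error is $o(\log\tau)$, and it is $O(1)$ if $\Omega$ is regular.
\end{proof}

\begin{proof}[Proof of \eqref{shell:eq}]
Put $u=|\xi|^2-1$ and $T'=T/\sqrt\mu$. Since $|h-\mu|/T\ge\bigl||u|-\sqrt\mu\bigr|/T'$ and $T\le\mu$, the symbol $a_{T,\mu}$ satisfies \eqref{width:eq} with $T'$ in place of $T$. By the proof of Theorem \ref{fermi:thm}, the numbers $e_k$ for $a_{T,\mu}$ and for $\chi_\Omega$ are bounded uniformly in $T$ and $\mu$. As above, $\CB^{(\alpha)}(a_{T,\mu};\p\Lambda,\eta_\gamma)$ differs by $O(1)$ from \eqref{ind:eq} with $f=\eta_\gamma$ and $\tau=\min\{\alpha,1/T'\}$.

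The set $\Omega$ is a spherical shell of width at least $\sqrt\mu$. For $t\le\sqrt\mu/2$ the volume in \eqref{ind:eq} is $t\int_{\p\Omega}|n_x\cdot n_\xi|\,dS_\xi+O(t^2)$, and for larger $t$ it is $O(\sqrt\mu)$. Hence \eqref{ind:eq} equals $U(\eta_\gamma)\GV_1\log(\tau\sqrt\mu)+O(1)$. Theorem \ref{fermi:thm} now gives \eqref{shell:eq}.
\end{proof}

\end{document}
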